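\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mmod}[1]{\,\,(\text{\rm mod}\,\,#1)}
\DeclareMathOperator{\mes}{mes}
\def\bfx{{\mathbf x}}
\def\calA{{\mathcal A}}\def\calC{{\mathcal C}}\def\calP{{\mathcal P}}
\def\calR{{\mathcal R}}\def\calS{{\mathcal S}}\def\calT{{\mathcal T}}
\def\dbN{{\mathbb N}}\def\dbR{{\mathbb R}}\def\dbT{{\mathbb T}}\def\dbZ{{\mathbb Z}}
\def\grB{{\mathfrak B}}\def\grE{{\mathfrak E}}\def\grJ{{\mathfrak J}}
\def\grL{{\mathfrak L}}\def\grm{{\mathfrak m}}\def\grM{{\mathfrak M}}
\def\grS{{\mathfrak S}}
\def\alp{{\alpha}}\def\bet{{\beta}}\def\gam{{\gamma}}\def\tet{{\theta}}
\def\lam{{\lambda}}\def\bfalp{{\boldsymbol \alpha}}
\def\ftil{{\widetilde f}}\def\htil{{\widetilde h}}
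\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[A sliced cubic hypersurface and an eighth moment]{A sliced cubic hypersurface and the\\
eighth moment of an odd cubic Weyl sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Br\"udern and Wooley counted the integral points of height at most $B$ on a sliced cubic
hypersurface related to the Segre cubic, with a main term of order $B^5$ and an error
$O(B^{5-1/200})$. We reduce the error to $O(B^{5-3/8+\eps})$. The principal step is to
lower the exponent in Wooley's bound for the eighth moment of the Weyl sum with argument
$\alp x^3+\bet x$ from $13/3$ to $17/4$.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the number $N(B)$ of integral points $\bfx\in[-B,B]^{10}$
on the variety
\begin{equation}\label{1.1}
\sum_{i=1}^{10}x_i^3=\sum_{i=1}^6x_i=\sum_{i=7}^{10}x_i=0.
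\end{equation}
For a prime $p$, let $M_p(h)$ count the solutions of (\ref{1.1}) modulo $p^h$. Let
$M_\infty(\eta)$ be the measure of the set of points of $[-\frac12,\frac12]^{10}$ at which
all three forms in (\ref{1.1}) have absolute value less than $\eta$. The local densities
and their product are
$$\chi_p=\lim_{h\to\infty}p^{-7h}M_p(h),\qquad
\chi_\infty=\lim_{\eta\to0+}(2\eta)^{-3}M_\infty(\eta),\qquad
\calC=\chi_\infty\prod_p\chi_p.$$
Br\"udern and Wooley \cite[Theorem 1.1]{BW2019} proved that $\calC>0$, and that
\begin{equation}\label{1.2}
N(B)=(45+\calC)(2B)^5+O(B^{5-1/200}).
\end{equation}
In this formula the constant $\calC$ comes from the major arcs of the circle method,
while the minor arcs detect $45$ linear spaces lying on (\ref{1.1}). We know of no later
refinement of (\ref{1.2}).

Our main result raises the saving in the exponent from $1/200$ to almost $3/8$.

\begin{theorem}\label{theorem1.1}
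For each $\eps>0$, one has
$$N(B)=(45+\calC)(2B)^5+O(B^{5-3/8+\eps}).$$
\end{theorem}

The proof has two independent parts. Write
$$f(\alp,\bet)=\sum_{|x|\le B}e(\alp x^3+\bet x)\quad\text{and}\quad
I_s(B)=\int_0^1\!\int_0^1|f(\alp,\bet)|^s\d\bet\d\alp .$$
The first part bounds the error term by means of the eighth moment.

\begin{theorem}\label{theorem1.2}
One has
$$N(B)=(45+\calC)(2B)^5+O\bigl(B^{5/2+\eps}I_8(B)^{1/2}\bigr).$$
\end{theorem}

It is conjectured that $I_8(B)\ll B^{4+\eps}$. Hua's estimates for the sixth and tenth
moments give $I_8(B)\ll B^{9/2+\eps}$, and Wooley \cite[Theorem 1.1]{Woo2015} derived the
bound $I_8(B)\ll B^{13/3+\eps}$ from the cubic case of Vinogradov's mean value theorem.
Inserted in Theorem \ref{theorem1.2}, this would give an error $O(B^{5-1/3+\eps})$. The
analogous problem with arbitrary coefficients has since been studied by Hughes and Wooley
\cite{HW2022}, by Lai and Wu \cite{LW2026} and by Maldague \cite{Mal2026}, but to our
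knowledge the exponent $13/3$ has remained the best available for $I_8(B)$. The second
part of our argument improves it.

\begin{theorem}\label{theorem1.3}
One has $I_8(B)\ll B^{17/4+\eps}$.
\end{theorem}

Theorem \ref{theorem1.1} is immediate from Theorems \ref{theorem1.2} and
\ref{theorem1.3}. Since $N(B)$ is constant between consecutive integers, the error term
cannot be $o(B^4)$. We expect it to be $O(B^{4+\eps})$, but have not been able to prove
this. Even the conjectured eighth moment yields only $O(B^{9/2+\eps})$ in Theorem
\ref{theorem1.2}.

Theorem \ref{theorem1.3} also enlarges the range in which the moments of the odd cubic
Weyl sum are known up to a factor $B^\eps$. The following estimate was obtained for
$s\ge9$ in \cite{Woo2015}. A neighbourhood of the origin shows that the exponent $s-4$ is
best possible.

\begin{corollary}\label{corollary1.4}
When $s\ge44/5$, one has
$$\int_0^1\!\int_0^1\biggl|\sum_{1\le x\le B}e(\alp x^3+\bet x)\biggr|^s\d\bet\d\alp
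\ll B^{s-4+\eps}.$$
\end{corollary}

We describe the idea behind Theorem \ref{theorem1.3}, and its debts to earlier work.
Wooley \cite{Woo2012,Woo2015} translates the variable of summation by an integer $t\le B$.
This creates a quadratic coefficient $3t\alp$, and so brings Vinogradov's mean value into
play. However, these coefficients visit only about $B$ of the $B^2$ relevant intervals, and
a factor $B$ is lost in the twelfth moment. We substitute $x=t+py$ instead, and average over
both $t$ and the primes $p$ of size $B^{1/4}$. Averaging over progressions in this way is a
familiar device from the work of Vinogradov and of Burgess \cite{Bur1962}. Here it produces
enough coefficients to remove the loss for the sums over progressions.

To return from the progressions to $f$, we use one step of the high-low method of Guth,
Maldague and Wang \cite{GMW}, together with the fourth moment argument of Fefferman and
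C\'ordoba. We work modulo $p$ and $p^2$, in the manner of the non-archimedean version of
that method due to Guo, Li and Yung \cite{GLY}. The archimedean high-low method has already
been combined with Wooley's translation argument by Maldague \cite{Mal2026}, in order to
admit general coefficients. The gain in the present paper comes from the average over $p$.

Corollary \ref{corollary1.4} is deduced in \S2, where we also record the estimates that we
need from \cite{Woo2015}. Theorem \ref{theorem1.2} occupies \S\S3--5. The minor arcs are
treated in \S3 and the major arcs in \S4, and the main term is identified in \S5. We then
turn to Theorem \ref{theorem1.3}. In \S6 we bound a weighted twelfth moment of the sums over
progressions, and in \S7 we show that the weights are seldom harmful for many primes at
once. The high-low argument is given in \S8, and the proof is completed in \S9.

Throughout, $B$ is a large real number. Statements involving $\eps$ are asserted for every
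$\eps>0$, and the value of $\eps$ may change from line to line. Implicit constants depend at
most on $\eps$ and, in the corollary, on $s$. We write $e(z)=e^{2\pi iz}$ and
$e_q(z)=e(z/q)$, and $\|z\|$ is the distance from $z$ to the nearest integer. We identify
$\dbT=\dbR/\dbZ$ with $[0,1)$, and abbreviate $\d\bet\d\alp$ to $\d\bfalp$.

\section{Deduction of the corollary}
One Hardy-Littlewood dissection serves for the whole paper. Put $Q=B/12$. Let $\grM$ be the
union in $\dbT$ of the disjoint arcs
$$\grM(q,a)=\{a/q+\xi:\ |\xi|\le Qq^{-1}B^{-3}\}\qquad(1\le a\le q\le Q,\ (a,q)=1),$$
and let $\grm=\dbT\setminus\grM$. For $q\in\dbN$ and $\xi\in\dbR$ we write
$$H=H(q,\xi)=q(1+B^3|\xi|).$$
Thus $q\le H\le2Q$ when $a/q+\xi\in\grM(q,a)$. Finally, let
$$g(\alp,\bet)=\sum_{1\le x\le B}e(\alp x^3+\bet x),$$
and note that $f=1+2\,{\rm Re}\,g$ is real.

\begin{lemma}[Wooley]\label{lemma2.1}
Let $\phi$ be either $f$ or $g$. Then
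\begin{equation}\label{2.1}
\int_\grm\int_0^1|\phi|^{12}\d\bfalp\ll B^{7+\eps}\quad\text{and}\quad
\int_\grM\int_0^1|\phi|^8\d\bfalp\ll B^{4+\eps}.
\end{equation}
Moreover, whenever $\alp=a/q+\xi$ with $(a,q)=1$, one has
\begin{equation}\label{2.2}
\int_0^1|\phi(\alp,\bet)|^4\d\bet\ll B^{3+\eps}(H^{-1}+B^{-1}+HB^{-3}).
\end{equation}
\end{lemma}

\begin{proof}
For $g$, these are Theorem 2.1, Lemma 2.3 and equation (2.4) of \cite{Woo2015}. The bounds
for $f$ follow because $|f|\le1+2|g|$.
\end{proof}

Now assume Theorem \ref{theorem1.3}. A comparison of the underlying equations shows that the
eighth moment of $g$ is at most $I_8(B)$. By H\"older's inequality and (\ref{2.1}),
$$\int_\grm\int_0^1|g|^{44/5}\d\bfalp\ll(B^{17/4+\eps})^{4/5}(B^{7+\eps})^{1/5}
=B^{24/5+\eps}.$$
Since $|g|\le B$, the second estimate in (\ref{2.1}) gives the same bound on $\grM$. This
proves Corollary \ref{corollary1.4} for $s=44/5$, and the inequality $|g|\le B$ extends it
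to all larger $s$.

\section{The minor arcs}
We begin the proof of Theorem \ref{theorem1.2} by writing
$$U(\alp)=\int_0^1f(\alp,\bet)^6\d\bet\quad\text{and}\quad
V(\alp)=\int_0^1f(\alp,\bet)^4\d\bet ,$$
so that $N(B)=\int_0^1U(\alp)V(\alp)\d\alp$. Here $V(\alp)=\sum_n\rho(n)e(n\alp)$, where
$\rho(n)$ counts the solutions of
$$x_1^3+\ldots+x_4^3=n,\qquad x_1+\ldots+x_4=0,\qquad|x_i|\le B.$$
As in \cite[\S4]{BW2019}, we separate the term $n=0$, and put $W(\alp)=V(\alp)-\rho(0)$.

When $x_1+\ldots+x_4=0$, one has the identity
\begin{equation}\label{3.1}
x_1^3+\ldots+x_4^3=-3(x_1+x_2)(x_2+x_3)(x_3+x_1).
\end{equation}
It shows that $\rho(0)=3(2B)^2+O(B)$, and that $\rho(n)\ll|n|^\eps$ for $n\ne0$. By
Parseval's identity, therefore,
\begin{equation}\label{3.2}
\int_0^1W(\alp)^2\d\alp\ll B^{3+\eps}.
\end{equation}
The work of Vaughan and Wooley \cite{VW1995} and de la Bret\`eche \cite{dlB2007} on the Segre
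cubic gives
\begin{equation}\label{3.3}
\int_0^1U(\alp)\d\alp=I_6(B)=15(2B)^3+O\bigl(B^2(\log B)^5\bigr)
\end{equation}
(see \cite[equation (4.3)]{BW2019}). Hence
\begin{equation}\label{3.4}
N(B)=45(2B)^5+\int_0^1U(\alp)W(\alp)\d\alp+O(B^{4+\eps}).
\end{equation}

Let $\alp\in\grm$. Dirichlet's theorem supplies coprime integers $a$ and $q$ with
$1\le q\le B^3/Q$ and $|q\alp-a|\le QB^{-3}$, and necessarily $q>Q$. Thus $B\ll H\ll B^2$,
and (\ref{2.2}) gives
\begin{equation}\label{3.5}
V(\alp)\ll B^{2+\eps}\qquad(\alp\in\grm).
\end{equation}
By Schwarz's inequality one has $U(\alp)^2\le V(\alp)\int_0^1f(\alp,\bet)^8\d\bet$, and so
$$\int_\grm U(\alp)^2\d\alp\ll B^{2+\eps}I_8(B).$$
A second application of Schwarz's inequality, with (\ref{3.2}), now yields
\begin{equation}\label{3.6}
\int_\grm U(\alp)W(\alp)\d\alp\ll B^{5/2+\eps}I_8(B)^{1/2}.
\end{equation}

\section{The major arcs}
Our major arcs are much larger than those of \cite{BW2019}, and we must keep track of the
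dependence on $H$. Define the real quantities
$$S(q,a,b)=\sum_{r=1}^qe_q(ar^3+br)\quad\text{and}\quad
v(\xi,\eta)=\int_{-B}^Be(\xi x^3+\eta x)\d x.$$
When $(a,q)=1$, we have
\begin{equation}\label{4.1}
S(q,a,b)\ll q^{2/3+\eps},\qquad v(\xi,\eta)\ll B(1+B^3|\xi|)^{-1/3}
\end{equation}
by \cite[Theorems 7.1 and 7.3]{Vau1997}, and
\begin{equation}\label{4.2}
\sum_{b=1}^qS(q,a,b)^4\ll q^{3+\eps}
\end{equation}
by \cite[Lemma 7.1]{BW2019}.

We also need an archimedean analogue of (\ref{4.2}). By Plancherel's theorem and (\ref{3.1}),
$$\int_\dbR v(\xi,\eta)^4\d\eta
=\iiint e\bigl(-3\xi u_1u_2(u_1+u_2-2x)\bigr)\d x\d u_1\d u_2,$$
where $|u_1|,|u_2|\le2B$, and $x$ runs over a subinterval of $[-B,B]$ depending on $u_1$ and
$u_2$. The inner integral is $O(\min\{B,|\xi u_1u_2|^{-1}\})$, and therefore
\begin{equation}\label{4.3}
\int_\dbR v(\xi,\eta)^4\d\eta\ll B^3(1+B^3|\xi|)^{\eps-1}.
\end{equation}
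For $k\in\{4,6\}$, put
$$Z_k=Z_k(q,a,\xi)=\sum_{b=1}^q\bigl(q^{-1}S(q,a,b)\bigr)^k\int_\dbR v(\xi,\eta)^k\d\eta .$$
By (\ref{4.1})--(\ref{4.3}), for all coprime $a$ and $q$ and all real $\xi$, one has
\begin{equation}\label{4.4}
Z_4\ll B^3H^{\eps-1}\quad\text{and}\quad Z_6\ll B^5H^{\eps-5/3}.
\end{equation}

\begin{lemma}\label{lemma4.1}
When $\alp=a/q+\xi\in\grM(q,a)$, one has
$$U(\alp)W(\alp)=Z_6Z_4+O(B^{7+\eps}H^{-3/2}).$$
\end{lemma}

\begin{proof}
Write $\bet=b/q+\eta$ with $b\in\dbZ$ and $-1/(2q)\le\eta<1/(2q)$, and put
$$f^*(\alp,\bet)=q^{-1}S(q,a,b)v(\xi,\eta).$$
Then
\begin{equation}\label{4.5}
f(\alp,\bet)-f^*(\alp,\bet)\ll q^{2/3+\eps}.
\end{equation}
This is contained in \cite[Theorem 3]{BR2015}, and we recall the short proof. One has
$$f(\alp,\bet)=q^{-1}\sum_{-q/2<c\le q/2}S(q,a,b+c)
\sum_{|x|\le B}e\bigl(\xi x^3+(\eta-c/q)x\bigr).$$
Since $3|\xi|B^2\le1/(4q)$, the derivative of the last phase differs from $-c/q$ by at most
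$3/(4q)$. It is monotonic on each side of the origin. The inner sum is thus $O(q/|c|)$ for
$c\ne0$, by the Kusmin-Landau inequality, and is $v(\xi,\eta)+O(1)$ for $c=0$, by van der
Corput's lemma (see \cite[Chapter 8]{IK2004}). Now (\ref{4.5}) follows from (\ref{4.1}).

As $q\le H\le B$, we infer from (\ref{4.1}) and (\ref{4.5}) that
\begin{equation}\label{4.6}
|f|+|f^*|\ll B^{1+\eps}H^{-1/3}.
\end{equation}
Together with (\ref{2.2}), this gives
\begin{equation}\label{4.7}
V(\alp)\ll B^{3+\eps}H^{-1}\quad\text{and}\quad U(\alp)\ll B^{5+\eps}H^{-5/3}.
\end{equation}
The mean squares of $f$ and $f^*$ with respect to $\bet$ are both $O(B)$, the latter because
$\sum_bS(q,a,b)^2=q^2$ and $\int_\dbR v(\xi,\eta)^2\d\eta=2B$. Their fourth moments are at
most $V(\alp)$ and $Z_4$ respectively. Hence, by Schwarz's inequality,
$$\int_0^1\bigl(|f|^3+|f^*|^3\bigr)\d\bet\ll B^{2+\eps}H^{-1/2}.$$
On combining this with (\ref{4.5}) and (\ref{4.6}), we obtain
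\begin{equation}\label{4.8}
V(\alp)-\int_0^1(f^*)^4\d\bet\ll B^{2+\eps}H^{1/6},\qquad
U(\alp)-\int_0^1(f^*)^6\d\bet\ll B^{4+\eps}H^{-1/2}.
\end{equation}

When $|\eta|\ge1/(2q)$, one has $3|\xi|B^2\le|\eta|/2$, and the first derivative test shows
that $v(\xi,\eta)\ll|\eta|^{-1}$. Consequently
$$Z_k-\int_0^1(f^*)^k\d\bet\ll q^{k-1}\sum_{b=1}^q\bigl(q^{-1}S(q,a,b)\bigr)^k.$$
The right hand side is $O(q^{2+\eps})$ for $k=4$, and $O(q^{10/3+\eps})$ for $k=6$. These
quantities are absorbed by the respective errors in (\ref{4.8}). Since also $\rho(0)\ll B^2$,
we find that
$$W(\alp)-Z_4\ll B^{2+\eps}H^{1/6}\quad\text{and}\quad U(\alp)-Z_6\ll B^{4+\eps}H^{-1/2}.$$
The lemma follows from (\ref{4.4}), (\ref{4.7}) and the identity
$UW-Z_6Z_4=U(W-Z_4)+(U-Z_6)Z_4$.
\end{proof}

For every $Y\ge1$ one has
\begin{equation}\label{4.9}
\sum_{q=1}^\infty\sum_{a=1}^q\mes\{\xi\in\dbR:H(q,\xi)\le Y\}\le2Y^2B^{-3}.
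\end{equation}
A dyadic dissection therefore shows that the integral of $H^{-3/2}$ over $\grM$ is
$O(B^{-5/2})$. Thus Lemma \ref{lemma4.1} gives
\begin{equation}\label{4.10}
\int_\grM U(\alp)W(\alp)\d\alp=\sum_{q\le Q}\sum^q_{\substack{a=1\\(a,q)=1}}
\int_{|\xi|\le Qq^{-1}B^{-3}}Z_6Z_4\d\xi+O(B^{9/2+\eps}).
\end{equation}

\section{The completion of the singular series and integral}
We extend the sum in (\ref{4.10}) to all $q$, and the integral to $\dbR$. The new terms have
$H>Q$, and (\ref{4.4}) shows that $0\le Z_6Z_4\ll B^8H^{\eps-8/3}$. By (\ref{4.9}), their
total contribution is $O(B^5Q^{\eps-2/3})$. The completed expression factorises, and we obtain
\begin{equation}\label{5.1}
\int_\grM U(\alp)W(\alp)\d\alp=\grS\grJ+O(B^{9/2+\eps}),
\end{equation}
where
$$\grS=\sum_{q=1}^\infty q^{-10}\sum^q_{\substack{a=1\\(a,q)=1}}\sum_{b=1}^q\sum_{c=1}^q
S(q,a,b)^6S(q,a,c)^4$$
and
$$\grJ=\int_{\dbR^3}v(\xi,\eta)^6v(\xi,\zeta)^4\d\zeta\d\eta\d\xi .$$
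Both converge absolutely, since all terms are non-negative.

The series $\grS$ is the singular series of \cite{BW2019}, and $\grS=\prod_p\chi_p$ by
equation (8.1) of that paper. To evaluate $\grJ$, let $\nu$ be the image in $\dbR^3$ of
Lebesgue measure on $[-\frac12,\frac12]^{10}$ under the three forms in (\ref{1.1}). A change
of scale shows that $\grJ=(2B)^5\int_{\dbR^3}\widehat\nu$, and that $\widehat\nu$ is
integrable. By Fourier inversion, $\nu$ has a continuous density whose value at the origin is
$\int_{\dbR^3}\widehat\nu$. This value is $\chi_\infty$, by the definition of the latter.
Hence $\grS\grJ=\calC(2B)^5$.

The diagonal solutions show that $I_8(B)\gg B^4$. Theorem \ref{theorem1.2} therefore follows
from (\ref{3.4}), (\ref{3.6}) and (\ref{5.1}).

\section{The mean value over arithmetic progressions}
We now start on the proof of Theorem \ref{theorem1.3}. Put
$$P=B^{1/4}\quad\text{and}\quad L=B^{3/4},\qquad\text{so that}\qquad
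PL=B\quad\text{and}\quad L^2=P^2B.$$
Let $\calP$ be the set of primes in $(P,2P]$, so that $P/\log B\ll|\calP|\le P$. For
$p\in\calP$, write $\calR_p=\{1,2,\ldots,(p-1)/2\}$, and for $r\in\dbZ$ define
$$f_{p,r}(\alp,\bet)=\sum_{\substack{|x|\le B\\x\equiv r\mmod{p}}}e(\alp x^3+\bet x).$$

We compare all of these sums with a single function. Let
$$\Phi(\xi,\eta)=\int_0^1\max_I\biggl|\sum_{y\in I}e(\xi y^3+\eta y^2+\bet y)
\biggr|^{12}\d\bet ,$$
where $I$ runs over the subintervals of $[-2L,2L]$. Write $F(\xi,\eta,\bet)$ for the sum with
$I=[-2L,2L]$. By orthogonality, the sum over any $I$ is
$$\ll\int_0^1|F(\xi,\eta,\bet+\gam)|\min\{L,\|\gam\|^{-1}\}\d\gam .$$
The cubic case of Vinogradov's mean value theorem (Wooley \cite{Woo2016}; see also
\cite{BDG2016}) asserts that the integral of $|F|^{12}$ over $\dbT^3$ is $O(L^{6+\eps})$. It
follows by H\"older's inequality that
\begin{equation}\label{6.1}
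\int_{\dbT^2}\Phi(\xi,\eta)\d\xi\d\eta\ll L^{6+\eps}.
\end{equation}
Next, partial summation shows that
\begin{equation}\label{6.2}
\Phi(\xi',\eta')\ll\Phi(\xi,\eta)\quad\text{when $\|\xi'-\xi\|\le L^{-3}$ and
$\|\eta'-\eta\|\le L^{-2}$.}
\end{equation}
Finally, suppose that $1\le t\le B$ and $t\equiv r\mmod{p}$, and substitute $x=t+py$ in
$f_{p,r}$. Then $y$ runs over a subinterval of $[-2L,2L]$, and apart from its constant term
the argument becomes
$$p^3\alp y^3+3p^2t\alp y^2+p(\bet+3t^2\alp)y.$$
Consequently
\begin{equation}\label{6.3}
\int_0^1|f_{p,r}(\alp,\bet)|^{12}\d\bet\le\Phi(p\tet,3t\tet),\quad\text{where $\tet=p^2\alp$.}
\end{equation}

We must now measure the extent to which the curves $\tet\mapsto(p\tet,3t\tet)$ overlap. Let
$\calT$ be the set of pairs $(p,t)$ with $p\in\calP$, $1\le t\le B$ and $p\nmid t$. For
$(p,t)\in\calT$ and $\tet\in\dbT$, let $m_{p,t}(\tet)$ be the number of pairs
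$(p',t')\in\calT$ for which
\begin{equation}\label{6.4}
\|3(tp'-t'p)\tet\|\le10PL^{-2}.
\end{equation}
Since $p\nmid t$, one has $tp'=t'p$ if and only if $(p',t')=(p,t)$. Hence
\begin{equation}\label{6.5}
1\le m_{p,t}(\tet)\le PB\quad\text{and}\quad
\int_0^1m_{p,t}(\tet)\d\tet\le1+20P^2BL^{-2}=21.
\end{equation}

\begin{lemma}\label{lemma6.1}
One has
$$\sum_{(p,t)\in\calT}\int_0^1\frac{\Phi(p\tet,3t\tet)}{m_{p,t}(\tet)}\d\tet
\ll PBL^{6+\eps}.$$
\end{lemma}

\begin{proof}
Given $(\xi,\eta)\in\dbT^2$, let $\grB_{p,t}=\grB_{p,t}(\xi,\eta)$ be the set of
$\tet\in\dbT$ with
$$\|p\tet-\xi\|\le L^{-3}\quad\text{and}\quad\|3t\tet-\eta\|\le L^{-2}.$$
By (\ref{6.2}), the value $\Phi(p\tet,3t\tet)$ is at most a constant multiple of the average
of $\Phi(\xi,\eta)$ over the box defined by these inequalities. The sum to be estimated is
therefore
\begin{equation}\label{6.6}
\ll L^5\int_{\dbT^2}\Phi(\xi,\eta)K(\xi,\eta)\d\xi\d\eta ,\quad\text{where}\quad
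K(\xi,\eta)=\sum_{(p,t)\in\calT}\int_{\grB_{p,t}}\frac{\d\tet}{m_{p,t}(\tet)}.
\end{equation}
Fix $(\xi,\eta)$, and let $\calS$ be the set of $(p,t)\in\calT$ for which $\grB_{p,t}$ is not
empty.

The difference of two points of $\grB_{p,t}$ has the form $j/p+\lam$, with $j\in\dbZ$ and
$|\lam|\le2p^{-1}L^{-3}$, and then
$$\|3tj/p\|\le2L^{-2}+3B|\lam|\le8L^{-2}<1/p.$$
As $p\nmid3t$, this forces $p\mid j$. Thus
\begin{equation}\label{6.7}
\mes(\grB_{p,t})\ll P^{-1}L^{-3}.
\end{equation}

Now suppose that $\tet\in\grB_{p,t}$ and $(p',t')\in\calS$, and choose
$\tet'\in\grB_{p',t'}$. The identity
$$3(tp'-t'p)\tet=p'(3t\tet-3t'\tet')-3t'(p\tet-p'\tet')$$
shows that
$$\|3(tp'-t'p)\tet\|\le4PL^{-2}+6BL^{-3}=10PL^{-2}.$$
Hence $m_{p,t}(\tet)\ge|\calS|$ throughout $\grB_{p,t}$. The sum defining $K(\xi,\eta)$ has
at most $|\calS|$ non-zero terms, so (\ref{6.7}) gives $K(\xi,\eta)\ll P^{-1}L^{-3}$. Since
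$L^2/P=PB$, the lemma follows from (\ref{6.6}) and (\ref{6.1}).
\end{proof}

For $p\in\calP$ and $r\in\calR_p$, let $\mu_{p,r}(\tet)$ be the arithmetic mean of
$m_{p,t}(\tet)$ over the integers $t\equiv r\mmod{p}$ with $1\le t\le B$, and put
$$J_p=\sum_{r\in\calR_p}\int_{\dbT^2}\frac{|f_{p,r}(\alp,\bet)|^{12}}
{\mu_{p,r}(p^2\alp)}\d\bfalp .$$
The inequality between the arithmetic and harmonic means gives
$$\frac1{\mu_{p,r}(\tet)}\ll\frac PB\sum_{\substack{1\le t\le B\\t\equiv r\mmod{p}}}
\frac1{m_{p,t}(\tet)}.$$
We apply (\ref{6.3}) for each of these $t$, and note that the map $\alp\mapsto p^2\alp$
preserves measure on $\dbT$. Then Lemma \ref{lemma6.1} delivers the bound
\begin{equation}\label{6.8}
\sum_{p\in\calP}J_p\ll P^2L^{6+\eps}.
\end{equation}

\section{The exceptional set}
The estimate (\ref{6.8}) is weak at points where the weights $\mu_{p,r}$ are large. Let
$\mu_p(\tet)$ be the arithmetic mean of $\mu_{p,r}(\tet)$ over $r\in\calR_p$. Denote by
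$\grE(Y)$ the set of $\alp\in\dbT$ such that $\mu_p(p^2\alp)>Y$ for more than half of the
primes $p\in\calP$. It is clear from (\ref{6.5}) that $\mes(\grE(Y))\ll1/Y$. A variance
argument, in the spirit of the Tur\'an-Kubilius inequality, saves a further factor $|\calP|$.

\begin{lemma}\label{lemma7.1}
When $Y\ge100$, one has $\mes(\grE(Y))\ll B^\eps(PY)^{-1}$. When $Y\ge PB$, the set $\grE(Y)$
is empty.
\end{lemma}

\begin{proof}
The second assertion follows from (\ref{6.5}), so we suppose that $100\le Y\le PB$. Let
$\psi_p$ be the indicator function of the set of $\tet$ with $\mu_p(\tet)>Y$, and let
$c_p(n)$ be its Fourier coefficients. By Parseval's identity and (\ref{6.5}),
\begin{equation}\label{7.1}
\sum_{n\in\dbZ}|c_p(n)|^2=c_p(0)\le21/Y<1/4.
\end{equation}
In view of (\ref{6.4}), each discontinuity of the step function $\psi_p$ satisfies
$\|k\tet\|=10PL^{-2}$ for some integer $k$ with $1\le k\le6PB$. There are $O(B^3)$ such
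points, and so
\begin{equation}\label{7.2}
c_p(n)\ll B^3/|n|\qquad(n\ne0).
\end{equation}

The function
$$\Xi(\alp)=\sum_{p\in\calP}\bigl(\psi_p(p^2\alp)-c_p(0)\bigr)$$
exceeds $|\calP|/4$ on $\grE(Y)$. Write $\Xi=\Xi_1+\Xi_2$, where
$$\Xi_1(\alp)=\sum_{p\in\calP}\,\sum_{0<|n|\le B^9}c_p(n)e(p^2n\alp).$$
A non-zero integer of absolute value at most $B^{10}$ has at most $40$ prime divisors in
$\calP$. Each frequency therefore occurs at most $40$ times in $\Xi_1$, and (\ref{7.1}) shows
that the mean square of $\Xi_1$ is $O(|\calP|/Y)$. By (\ref{7.2}) and the triangle
inequality, the mean square of $\Xi_2$ is $O(|\calP|^2B^{-3})$, which is smaller. Hence
$$\mes(\grE(Y))\ll|\calP|^{-2}\int_0^1\Xi(\alp)^2\d\alp\ll(|\calP|Y)^{-1},$$
and the lemma follows.
\end{proof}

\section{The large values}
In this section the prime $p\in\calP$ is fixed. We estimate how often the sum
$$h_p(\alp,\bet)=\sum_{r\in\calR_p}f_{p,r}(\alp,\bet)$$
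can be large. The proof follows the pattern of the pruning, high and low lemmata of
\cite{GLY,GMW}, but uses no result from those papers.

\begin{lemma}\label{lemma8.1}
Suppose that $Y\ge1$ and $T\ge5(PB)^{1/2}$. Let $\Omega$ be the set of
$(\alp,\bet)\in\dbT^2$ for which $|h_p(\alp,\bet)|>T$ and $\mu_p(p^2\alp)\le Y$. Then
$$\mes(\Omega)\ll YP^8T^{-12}J_p+B^2P^{-2}T^{-4}.$$
\end{lemma}

\begin{proof}
We first discard the small values of the sums $f_{p,r}$. For $r\in\calR_p$, put
$$\tau_r(\alp)=\frac Tp\biggl(\frac{\mu_{p,r}(p^2\alp)}Y\biggr)^{1/8}.$$
Let $\ftil_r(\alp,\bet)$ equal $f_{p,r}(\alp,\bet)$ when
$|f_{p,r}(\alp,\bet)|>\tau_r(\alp)$, and let it be zero otherwise. Then
$|\ftil_r|^4\le\tau_r^{-8}|f_{p,r}|^{12}$, whence
\begin{equation}\label{8.1}
\sum_{r\in\calR_p}\int_{\dbT^2}|\ftil_r|^4\d\bfalp\le Yp^8T^{-8}J_p.
\end{equation}
Write
$$\htil=\sum_{r\in\calR_p}\ftil_r\quad\text{and}\quad G=\sum_{r\in\calR_p}|\ftil_r|^2,$$
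and let $\Omega'$ be the subset of $\dbT^2$ on which $G\ge6B$. At a point of $\Omega$,
H\"older's inequality gives
$$\sum_{r\in\calR_p}\tau_r(\alp)\le\frac Tp\,|\calR_p|
\biggl(\frac{\mu_p(p^2\alp)}Y\biggr)^{1/8}\le\frac T2.$$
At such a point, therefore, one has $|\htil|\ge T/2$, and then Cauchy's inequality shows that
$G\ge T^2/(2p)\ge6B$. Thus $\Omega\subseteq\Omega'$, and
\begin{equation}\label{8.2}
T^4\mes(\Omega)\le16\int_{\Omega'}|\htil|^4\d\bfalp .
\end{equation}

If $x\equiv r\mmod{p}$, then $ax^3+bx\equiv ar^3+br+(3ar^2+b)(x-r)\mmod{p^2}$. Since $\tau_r$
has period $p^{-2}$, it follows that for all integers $a$ and $b$ with $p\mid(3ar^2+b)$, one
has
\begin{equation}\label{8.3}
\ftil_r(\alp+ap^{-2},\bet+bp^{-2})=e_{p^2}(ar^3+br)\ftil_r(\alp,\bet).
\end{equation}
In particular, translation by $(a/p,b/p)$ multiplies $\ftil_r$ by $e_p(ar^3+br)$, and leaves
$\Omega'$ invariant. By averaging over these translations, we see that
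$$\int_{\Omega'}|\htil|^4\d\bfalp=\sum_{r_1,\ldots,r_4}\int_{\Omega'}
\ftil_{r_1}\ftil_{r_2}\overline{\ftil_{r_3}\ftil_{r_4}}\d\bfalp ,$$
where the $r_i\in\calR_p$ are subject to
$$r_1+r_2\equiv r_3+r_4\mmod{p}\quad\text{and}\quad r_1^3+r_2^3\equiv r_3^3+r_4^3\mmod{p}.$$
Here $p\nmid3(r_1+r_2)$, so that $r_1r_2\equiv r_3r_4\mmod{p}$, and hence
$\{r_1,r_2\}=\{r_3,r_4\}$. We conclude that
\begin{equation}\label{8.4}
\int_{\Omega'}|\htil|^4\d\bfalp\le2\int_{\Omega'}G^2\d\bfalp .
\end{equation}

Next we split $G$ into two parts. For a function $\phi$ on $\dbT^2$, write
$$\calA\phi(\alp,\bet)=p^{-4}\sum_{a=1}^{p^2}\sum_{b=1}^{p^2}
\phi(\alp+ap^{-2},\bet+bp^{-2}).$$
The operator $\calA$ retains exactly those terms $e(n\alp+m\bet)$ of a Fourier series in which
$p^2$ divides both $n$ and $m$. By (\ref{8.3}), the function $\phi_r=|\ftil_r|^2$ is invariant
under translation by $(0,p^{-1})$ and by $(p^{-2},-3r^2p^{-2})$. Its Fourier series thus
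involves only frequencies with
$$p\mid m\quad\text{and}\quad n\equiv3r^2m\mmod{p^2}.$$
If $r$ and $r'$ are distinct elements of $\calR_p$, then $p\nmid3(r^2-r'^2)$, and so a
frequency common to $\phi_r$ and $\phi_{r'}$ has $p^2\mid m$ and $p^2\mid n$. The functions
$\phi_r-\calA\phi_r$ are therefore mutually orthogonal. In view of (\ref{8.1}), this gives
\begin{equation}\label{8.5}
\int_{\dbT^2}(G-\calA G)^2\d\bfalp\le\sum_{r\in\calR_p}\int_{\dbT^2}\phi_r^2\d\bfalp
\le Yp^8T^{-8}J_p.
\end{equation}

To deal with $\calA G$, we observe that $G\le\sum_{r=1}^p|f_{p,r}|^2$, and that $\calA$
preserves inequalities. Hence
$$\calA G(\alp,\bet)\le\sum_{\substack{|x|,|y|\le B\\x\equiv y\mmod{p^2}}}
e\bigl(\alp(x^3-y^3)+\bet(x-y)\bigr)\le3B+|D(\alp,\bet)|,$$
where $D$ denotes the contribution of the terms with $x\ne y$. There are $O(B^2p^{-2})$ such
terms, and at most two of them share given values of $x-y$ and $x^3-y^3$. Thus
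\begin{equation}\label{8.6}
\int_{\dbT^2}|D|^2\d\bfalp\ll B^2P^{-2}.
\end{equation}
On $\Omega'$ we have $3B\le G/2$, and consequently $G\le2|G-\calA G|+2|D|$. By (\ref{8.5}) and
(\ref{8.6}), therefore,
$$\int_{\Omega'}G^2\d\bfalp\ll YP^8T^{-8}J_p+B^2P^{-2}.$$
The lemma now follows from (\ref{8.2}) and (\ref{8.4}).
\end{proof}

\section{The eighth moment}
It remains to average over $p$. Let $\grL(T)$ be the set of $(\alp,\bet)\in\grm\times\dbT$
for which $|f(\alp,\bet)|>3T$.

\begin{lemma}\label{lemma9.1}
When $5B^{5/8}\le T\le B^{11/16}$, one has $\mes(\grL(T))\ll B^{17/4+\eps}T^{-8}$.
\end{lemma}

\begin{proof}
Let $p\in\calP$. Since $f_{p,-r}=\overline{f_{p,r}}$, one has $f=f_{p,0}+2\,{\rm Re}\,h_p$.
At every point of $\grL(T)$, therefore, either $|f_{p,0}|>T$ or $|h_p|>T$. By a change of
variables, the trivial bound and (\ref{3.3}),
$$\int_{\dbT^2}|f_{p,0}|^8\d\bfalp=I_8(B/p)\ll L^2I_6(B/p)\ll L^5=B^{15/4}.$$
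The first alternative thus holds on a set of measure $O(B^{15/4}T^{-8})$. For the second we
use Lemma \ref{lemma8.1}, which is applicable because $(PB)^{1/2}=B^{5/8}$. The upper bound
on $T$ ensures that $B^2P^{-2}T^{-4}\le B^{17/4}T^{-8}$. Hence, for $Y\ge1$, the part of
$\grL(T)$ on which $\mu_p(p^2\alp)\le Y$ has measure
$$\ll YP^8T^{-12}J_p+B^{17/4}T^{-8}.$$
A point with $\alp\notin\grE(Y)$ lies in this part for at least half of the primes
$p\in\calP$. We average over $p$, apply (\ref{6.8}), and note that $P^9L^6=B^{27/4}$. This
gives
\begin{equation}\label{9.1}
\mes\{(\alp,\bet)\in\grL(T):\alp\notin\grE(Y)\}\ll YB^{27/4+\eps}T^{-12}+B^{17/4}T^{-8}.
\end{equation}
On the other hand, when $Y\ge100$, it follows from (\ref{3.5}) and Lemma \ref{lemma7.1} that
\begin{equation}\label{9.2}
\mes\{(\alp,\bet)\in\grL(T):\alp\in\grE(Y)\}\le T^{-4}\int_{\grm\cap\grE(Y)}V(\alp)\d\alp
\ll Y^{-1}B^{7/4+\eps}T^{-4}.
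\end{equation}

Put $Y_j=100\cdot2^j$. The sets $\grE(Y_j)$ decrease with $j$, and become empty after
$O(\log B)$ steps. Since $T^4\ge B^{5/2}$, the estimate (\ref{9.1}) shows that the part of
$\grL(T)$ with $\alp\notin\grE(Y_0)$ has measure $O(B^{17/4+\eps}T^{-8})$. To the part with
$\alp\in\grE(Y_j)\setminus\grE(Y_{j+1})$ we may apply both (\ref{9.1}), with $Y=Y_{j+1}$, and
(\ref{9.2}), with $Y=Y_j$. Its measure is therefore
$$\ll\bigl(Y_jB^{27/4+\eps}T^{-12}\bigr)^{1/2}\bigl(Y_j^{-1}B^{7/4+\eps}T^{-4}\bigr)^{1/2}
+B^{17/4}T^{-8}\ll B^{17/4+\eps}T^{-8}.$$
Summation over $j$ completes the proof.
\end{proof}

We can now estimate $I_8(B)$. By (\ref{2.1}), the set $\grM\times\dbT$ contributes
$O(B^{4+\eps})$. We divide $\grm\times\dbT$ into three parts according to the size of $f$. By
(\ref{3.3}), the points with $|f|\le15B^{5/8}$ contribute
$$\ll B^{5/4}I_6(B)\ll B^{17/4}.$$
By (\ref{2.1}), the points with $|f|>B^{11/16}$ contribute at most
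$$B^{-11/4}\int_\grm\int_0^1|f|^{12}\d\bfalp\ll B^{17/4+\eps}.$$
The remaining points are covered by $O(\log B)$ sets on which $3T<|f|\le6T$, with
$5B^{5/8}\le T\le B^{11/16}$. By Lemma \ref{lemma9.1}, each of these sets contributes
$O(B^{17/4+\eps})$. Hence $I_8(B)\ll B^{17/4+\eps}$, and Theorem \ref{theorem1.3} is proved.

On substituting this bound into Theorem \ref{theorem1.2}, we obtain the error term
$O(B^{5/2+17/8+\eps})=O(B^{5-3/8+\eps})$ claimed in Theorem \ref{theorem1.1}.

\end{document}
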